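\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\Nc}{N_{\rm cyc}}

\title{Simulated Tempering for the Ising Model\\ beyond the Complete Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulated tempering is a standard remedy for the slow convergence of single-spin dynamics. It lets the temperature vary at random, so that the system can pass between phases while it is hot. For the ferromagnetic Ising model it is known to converge in polynomial time on the complete graph. We ask how it behaves on other graphs.

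On a random graph with any bounded degree sequence, we prove that the chain started at infinite temperature converges in polynomial time, for every target temperature. On an arbitrary graph with $m$ edges, at inverse temperature $\beta$, its relaxation time is at most $\exp\{6\sqrt{\beta m}\}$ up to a polynomial factor. The square root is optimal: at low temperature the worst case over bounded degree graphs with $n$ vertices is $\exp\{\Theta(\sqrt n)\}$, against $\exp\{\Theta(n)\}$ without tempering.
\end{abstract}

\section{Introduction}

Markov chains that change one variable at a time are the usual way to sample large systems, and they stall when the target distribution has several well separated modes. Simulated tempering \cite{MP,GT} adds the temperature to the state of the chain. The system can then heat up, forget its mode, and cool down into another one. The method is widely used. When does it succeed?

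As an example, take the Ising model on an expander with $r$ vertices at low temperature. Most spins agree, and single-spin updates need time exponential in $r$ to reverse the majority. Tempering offers a way around, since the two signs are equally likely on cooling. Now join two such expanders by one edge. As they cool, each picks its sign at a temperature where this edge is still rather weak. At lower temperature the edge favors agreement much more strongly, but by then neither sign can change. For one pair of expanders this costs a constant factor, and for many pairs the factors multiply. There is, however, a limit to the damage. A block must be large in order to hold its sign for long, and a graph has room for only a few large blocks.

Madras and Zheng \cite{MZ} proved that tempering mixes rapidly for the Ising model on the complete graph. Bhatnagar and Randall \cite{BR} proved that it mixes exponentially slowly for the three-state Potts model on the same graph, and attributed the difference to the order of the phase transition. To our knowledge it has remained open whether tempering is fast for the zero-field Ising ferromagnet on every graph. It has also remained open whether it is fast on sparse random graphs, the natural next case after the complete graph.

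We answer both questions. On random graphs with bounded degrees, tempering started at infinite temperature converges in polynomial time. On general graphs it can be slow, and the example above is the worst one of bounded degree: the largest relaxation time is $\exp\{\Theta(\sqrt n)\}$, and it is attained by $\sqrt n$ blocks of size $\sqrt n$.

The upper bounds use the random-cluster representation, although the chain itself only flips single spins. We first show that the random-cluster measure can be heated by deleting edges one at a time, without visiting any configuration much more often than in equilibrium. The deletion rule is the gradient of a monotone function. A deletion never conflicts with the current spins, so it lifts to a path of the tempering chain. Along this path we randomize the clusters that are cheap to flip, and each remaining cluster costs a constant factor. On a general graph we flip the small clusters. On a random graph we flip all tree clusters, whatever their size, and a switching argument shows that only $O(\log n)$ clusters remain. The location of the critical point plays no role in the proof.

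\vspace{0.4cm}
\noindent{\bf Related work}
\vspace{0.2cm}

\noindent
Woodard, Schmidler and Huber \cite{WSH1} give general conditions for rapid mixing of tempering, which require rapid mixing inside each mode at every temperature. In \cite{WSH2} they show that tempering is slow if a mode lacks \emph{persistence}, that is, if it loses most of its weight on heating. Our lower bound is an instance of this mechanism.

On random regular graphs, Glauber dynamics is exponentially slow below the critical temperature; see \cite{CHK}. Gheissari and Sinclair \cite{GS} proved fast convergence within a phase at sufficiently low temperature. The strongest result of this kind is due to Galanis and \v Stefankovi\v c \cite{GaS}. They treat every fixed temperature below the critical one, by sweeping through tree-like disagreement components of size $O(\log n)$. Their constants depend on the distance to the critical point, whereas tempering has to cross that point. Our estimates are uniform across it and do not require regularity, at the price of a much larger exponent. Like \cite{GaS,HMRW}, we obtain convergence from a warm start by means of a weakened Poincar\'e inequality.

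Jerrum and Sinclair \cite{JS} gave a polynomial approximation algorithm for the ferromagnetic partition function on every graph. Guo and Jerrum \cite{GJ} proved that the random-cluster dynamics mixes rapidly, and we use their theorem. Polynomial samplers are therefore already known, and our results concern the performance of tempering itself.

\section{Definitions}

Let $G=(V,E)$ be a simple graph with $V=\{1,\dots,n\}$ and $m$ edges. We write $d_y$ for the degree of $y$, and $\vol(U)=\sum_{y\in U}d_y$. For $\sigma\in\{+1,-1\}^V$ let $a(\sigma)$ be the number of edges whose endpoints have equal spins, and let $\sigma^S$ be obtained by flipping the spins in $S$. The Ising measure at inverse temperature $b\ge0$ is proportional to $e^{2b\,a(\sigma)}$.

Let $\beta$ be the target inverse temperature. Except in Theorem \ref{thm:lower}, we use the ladder
\begin{equation}\label{eq:ladder}
\beta_k=k\beta/M\quad(0\le k\le M),\qquad\text{and assume}\quad \beta m\ge1,\quad M\ge 2\beta m .
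\end{equation}
Write $\mu_k(\sigma)=e^{2\beta_ka(\sigma)}/Z_k$. Then $1\le Z_k/Z_{k-1}\le e$.

\emph{Simulated tempering} is the Markov chain $P$ on pairs $(k,\sigma)$ with the following moves.

\vspace{0.1cm}
\noindent\emph{(1) Spin move.} With probability $1/2$, choose a uniformly random vertex and resample its spin from $\mu_k$ given the other spins.

\vspace{0.1cm}
\noindent\emph{(2) Temperature move.} With probability $1/8$ each, propose the level $k'=k\pm1$. If $0\le k'\le M$, accept it with probability $\min\{1,\mu_{k'}(\sigma)/\mu_k(\sigma)\}$.

\vspace{0.1cm}
\noindent
Otherwise the chain stays put. As usual the ratios $Z_k/Z_{k-1}$ are regarded as given. The chain is reversible for $\pi(k,\sigma)=\mu_k(\sigma)/(M+1)$. It is the average of a heat-bath kernel and a lazy kernel, so its spectrum lies in $[0,1]$. Under (\ref{eq:ladder}),
\begin{equation}\label{eq:steps}
P\big((k,\sigma),(k,\sigma^{\{y\}})\big)\ge \frac{e^{-2\beta d_y}}{4n},\qquad
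P\big((k,\sigma),(k-1,\sigma)\big)\ge\frac1{8e}\ge\frac1{22}\quad(k\ge1).
\end{equation}
The Dirichlet form and the relaxation time are
\[
\cE(F)=\frac12\sum_{z,z'}\pi(z)P(z,z')\big(F(z)-F(z')\big)^2,\qquad
\trel=\sup_{F\ \text{nonconstant}}\frac{\Var_\pi(F)}{\cE(F)} .
\]
An initial law $\nu$ is \emph{$R$-warm} if $\nu\le R\pi$. The \emph{hot start} consists of level $0$ and uniformly random spins. It is $(M+1)$-warm.

A \emph{bond configuration} is a set $\omega\subseteq E$. Its \emph{clusters} are the components of $(V,\omega)$, regarded as subgraphs, and $\kappa(\omega)$ is their number. We write $\sigma\sim\omega$ if $\sigma$ is constant on each cluster. With $x_k=e^{2\beta_k}-1$ and the convention $0^0=1$, the Edwards--Sokal measure \cite{ES} and the random-cluster measure are
\begin{equation}\label{eq:ES}
Q_k(\sigma,\omega)=\frac{x_k^{|\omega|}\,\ind\{\sigma\sim\omega\}}{Z_k},\qquad
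\phi_k(\omega)=\frac{x_k^{|\omega|}\,2^{\kappa(\omega)}}{Z_k}.
\end{equation}
The marginals of $Q_k$ are $\mu_k$ and $\phi_k$. Given $\omega$, the clusters carry independent uniform spins. Given $\sigma$, each edge with equal spins belongs to $\omega$ independently with probability $p_k=1-e^{-2\beta_k}$. The measure $\phi_0$ is concentrated on the empty set.

\section{Main results}

Our first result bounds the convergence time by an equilibrium quantity. Let $\Nc(\omega)$ be the number of clusters of $\omega$ that contain a cycle, and set
\[
\Lambda=\max_{0\le k\le M}\E_{\phi_k}\big[4^{\Nc}\big].
\]

\begin{thm}\label{thm:cycles}
For all $\Delta$ and $\bar\beta$ there is a constant $C$ with the following property. If $G$ has maximum degree at most $\Delta$ and $\beta\le\bar\beta$, then for every $R$-warm law $\nu$ and every $t\ge1$,
\[
\|\nu P^t-\pi\|_{\rm TV}^2\le \frac{(nM)^C\,\Lambda\,R^2}{t}.
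\]
\end{thm}

The sizes of the clusters do not enter this bound. A giant cluster contributes the same factor as a triangle, and the large trees that occur near a critical point contribute nothing to $\Lambda$. In the rest of this section we apply the theorem to random graphs, and then determine the worst case.

\subsection{Random graphs}

Fix degrees $d_1,\dots,d_n\in\{1,\dots,\Delta\}$ with even sum, and let $G$ be uniformly distributed among the simple graphs with these degrees. Random regular graphs are a special case.

\begin{lemma}\label{lem:random}
There is $C=C(\Delta,\bar\beta)$ such that, for all large $n$, all $\beta\le\bar\beta$ and all $k$, we have $\E_G\E_{\phi_k}[4^{\Nc}]\le n^C$.
\end{lemma}

\begin{thm}\label{thm:random}
There is $C=C(\Delta,\bar\beta)$ such that, for all large $n$ and each $\beta\le\bar\beta$, the following holds with probability at least $1-1/n$ over $G$. For every $\varepsilon>0$, simulated tempering from the hot start is within total variation distance $\varepsilon$ of $\pi$ at all times $t\ge (nM)^C\varepsilon^{-2}$.
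\end{thm}

One can take $M=\lceil2\beta m\rceil=O(n)$. If $\varepsilon$ is small compared with $1/M$, the chain is found at level $M$ with probability about $1/(M+1)$, and its spins are then close in law to the target measure. The target $\beta$ may depend on $n$, and may in particular lie in the critical window.

The theorem is about the hot start, and its proof covers any polynomially warm start. We do not prove a polynomial bound for the worst initial state on a random graph. The next result holds for all initial states.

\subsection{Arbitrary graphs}

\begin{thm}\label{thm:upper}
There is an absolute constant $C$ such that, for every graph $G$,
\[
\trel\le (nM)^C\exp\big\{6\sqrt{\beta m}\big\}.
\]
\end{thm}

Since $\log(1/\min\pi)=O(n+M)$, the worst-case mixing time obeys a bound of the same form. No assumption is made on the degrees. For bounded degree, fixed $\beta$ and polynomial $M$, the bound is $\exp\{O(\sqrt n)\}$. By contrast, Glauber dynamics needs time $\exp\{\Omega(n)\}$ on every bounded degree expander at low temperature.

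\subsection{Other ladders and parallel tempering}

The square root cannot be improved, even by choosing the temperatures differently. The obstruction also applies to \emph{parallel tempering}. This chain has states $(\sigma_0,\dots,\sigma_M)$ and stationary law $\mu_0\otimes\dots\otimes\mu_M$. At each step it selects, independently of the state, either a heat-bath update of one spin in one coordinate or a Metropolis exchange of two adjacent coordinates.

\begin{thm}\label{thm:lower}
There are constants $\beta_*,c>0$ and, for infinitely many $n$, a connected graph with $n$ vertices and maximum degree $5$, with the following property. Let $\beta\ge\beta_*$ and let $0=\beta_0<\dots<\beta_M=\beta$ be any ladder. Then:
\begin{enumerate}
\item Simulated tempering has relaxation time at least $e^{c\sqrt n}/(M+1)$.
\item From the hot start, its distance to $\pi$ is at least $1/(4M+4)$ at all times $t\le e^{c\sqrt n}/(M+1)^2$.
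\item Parallel tempering has relaxation time at least $e^{c\sqrt n}$.
\end{enumerate}
\end{thm}

Thus, for fixed $\beta\ge\beta_*$ and $\Delta\ge5$, and a ladder (\ref{eq:ladder}) of polynomial length, the worst relaxation time of simulated tempering over graphs with at most $n$ vertices and degrees at most $\Delta$ is $\exp\{\Theta(\sqrt n)\}$. The second statement shows that Theorem \ref{thm:random} does not extend to all bounded degree graphs.

\section{Proofs}

\subsection{Theorem \ref{thm:cycles}}\label{sec:cycles}

We construct a random path from a stationary state down to level $0$. Its bond part comes from the next lemma, which holds for every graph and is proved in Appendix \ref{app:thin}. A \emph{deletion rule} is a Markov chain on bond configurations which at each step either stops or deletes one edge.

\begin{lemma}\label{lem:thin}
There is $B\le(nM)^{C}$, with $C$ absolute, such that for each $k\ge1$ some deletion rule has the following properties when started from $\phi_k$. Its final configuration has law $\phi_{k-1}$, and it visits each $\omega$ with probability at most $B\phi_k(\omega)$.
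\end{lemma}

We lift these rules to the spins in a way that will also serve for Theorem \ref{thm:upper}. Suppose that certain connected subgraphs of $G$ are declared \emph{mobile}, and that each of them comes with an ordering of its vertices. Let $N(\omega)$ be the number of clusters of $\omega$ that are not mobile. If $y$ lies in a mobile cluster of $\omega$, let $S(\omega,y)$ be the initial segment of that cluster which ends with $y$.

The path starts at $(\ell,\sigma)$ drawn from $\pi$, and carries an auxiliary configuration $\omega$ drawn from $Q_\ell(\cdot\,|\sigma)$. At each level $k=\ell,\dots,1$ it runs the deletion rule of that level, with randomness independent of the spins. Every deletion is followed by a \emph{round}. In a round we go through the mobile clusters of the new $\omega$ in a fixed order, and flip each of them with probability $1/2$, one vertex at a time in its ordering. When the rule stops, the path moves to level $k-1$. It ends on reaching level $0$, after at most $mn+M$ steps. Let $v_k(\eta)$ be its expected number of visits to $(k,\eta)$.

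\begin{lemma}\label{lem:path}
We have $v_0(\eta)\le 2^{N(\emptyset)}\mu_0(\eta)$ and, for $k\ge1$,
\begin{equation}\label{eq:visits}
v_k(\eta)\le4B\sum_\omega2^{N(\omega)}\Big[Q_k(\eta,\omega)+\sum_{y}Q_k\big(\eta^{S(\omega,y)},\omega\big)\Big],
\end{equation}
where $y$ ranges over the vertices of the mobile clusters of $\omega$.
\end{lemma}

\begin{proof}
Condition on $\ell$ and on the whole evolution of the bonds. The deletion rules ignore the spins, so the initial clusters still carry independent uniform spins. Deleting an edge and flipping an entire cluster both preserve the relation $\sigma\sim\omega$.

At the start, and after every complete round, the spins of the mobile clusters are independent and uniform. This proves the bound on $v_0$. After a deletion, all but at most two of the mobile clusters were already mobile clusters before it. The spins of those are independent and uniform, and remain so after each cluster of the round is treated. Hence, at any stage between the treatment of two clusters, a given $\sigma$ has conditional probability at most
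\begin{equation}\label{eq:cond}
2^{N(\omega)+2-\kappa(\omega)}\,\ind\{\sigma\sim\omega\}.
\end{equation}

A visit to $(k,\eta)$ is either the first state at level $k$, or results from flipping some vertex $y$ during the round of some $\omega$. In the second case the spins were $\eta^{S(\omega,y)}$ just before the cluster of $y$ was treated. Each pair $(\omega,y)$ occurs at most once. If the path reaches level $k$, its bonds have law $\phi_k$ on arrival, so $\omega$ is seen at that level with probability at most $B\phi_k(\omega)$. Multiplying by (\ref{eq:cond}) and using (\ref{eq:ES}) gives (\ref{eq:visits}).
\end{proof}

Let $z_{\rm in}$ and $z_{\rm out}$ be the endpoints of the path. Suppose that every step it can take has $P$-probability at least $q$. For a function $F$, let $D(z)$ be the largest value of $|F(z)-F(z')|$ over such steps from $z$, and let $\bar F=\E_{\mu_0}F(0,\cdot)$. Then
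\begin{equation}\label{eq:two}
\sum_z\pi(z)D(z)^2\le\frac{2}{q}\,\cE(F),\qquad
\E_{\mu_0}\big(F(0,\cdot)-\bar F\big)^2\le2n(M+1)\,\cE(F).
\end{equation}
The first inequality follows from the definition of $\cE$. The second is the Poincar\'e inequality for the product measure $\mu_0$.

For the rest of this subsection the mobile clusters are the trees, so that $N=\Nc$. Root each tree at its smallest vertex, and let $s(w)$ be the number of vertices in the subtree of $w$. List the vertices in depth-first preorder, visiting the children $w$ of each vertex in increasing lexicographic order of $(s(w),w)$. Orderings of trees with logarithmic cutwidth were used in this context in \cite{BKMP}.

Let $A(\omega,y)$ be the set of edges of $\omega$ with exactly one endpoint in $S(\omega,y)$. These are the edges that are broken when the flip has reached $y$. For a bond configuration $\zeta$, let $\cA_y(\zeta)$ be the family of sets $A\subseteq E\setminus\zeta$ such that $y$ lies in a tree cluster of $\zeta\cup A$ and $A(\zeta\cup A,y)=A$. Put
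\[
W_y(\zeta)=\sum_{A\in\cA_y(\zeta)}x_k^{|A|}.
\]
There are $O(\log n)$ broken edges, so listing them only gives $W_y\le n^{O(\log n)}$. The second moment is much smaller, as we prove in Appendix \ref{app:moment}.

\begin{lemma}\label{lem:moment}
With $K=\lfloor\Delta(1+\log_2n)\rfloor$, for every $y$ and $k\ge1$,
\[
\E_{\phi_k}\big[4^{\Nc}\,W_y^2\big]\le\big(72e^{2\beta}\big)^K\,\E_{\phi_k}\big[4^{\Nc}\big].
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
Below, $C$ depends only on $\Delta$ and $\bar\beta$, and may grow from line to line. Consider a term of (\ref{eq:visits}), and write $S=S(\omega,y)$, $A=A(\omega,y)$ and $\zeta=\omega\setminus A$. If $\eta^S\sim\omega$ then $\eta\sim\zeta$. Therefore $Q_k(\eta^S,\omega)\le x_k^{|A|}Q_k(\eta,\zeta)$. Only a tree has been cut, so $\Nc(\zeta)=\Nc(\omega)$. It follows that
\[
\frac{v_k(\eta)}{\mu_k(\eta)}\le4B\sum_\zeta Q_k(\zeta\,|\,\eta)\,2^{\Nc(\zeta)}\Big(1+\sum_{y\in V}W_y(\zeta)\Big).
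\]
By Jensen's inequality and Lemma \ref{lem:moment},
\begin{equation}\label{eq:energy}
\sum_{k\ge1}\sum_\eta\frac{v_k(\eta)^2}{\pi(k,\eta)}
\le16B^2M(M+1)(n+1)^2\big(72e^{2\beta}\big)^K\Lambda\le(nM)^C\Lambda .
\end{equation}

The point $z_{\rm in}$ has law $\pi$. Since $\Nc(\emptyset)=0$, the spins of $z_{\rm out}$ have law $\mu_0$. Hence
\[
\E_\pi|F-\bar F|\le\sum_{k\ge1}\sum_\eta v_k(\eta)D(k,\eta)+\E_{\mu_0}|F(0,\cdot)-\bar F| .
\]
By (\ref{eq:steps}) we may take $q=e^{-2\beta\Delta}/(22n)$. Cauchy--Schwarz, (\ref{eq:two}) and (\ref{eq:energy}) now give
\begin{equation}\label{eq:weak}
\big(\E_\pi|F-\bar F|\big)^2\le(nM)^C\Lambda\,\cE(F)\qquad\text{for all }F .
\end{equation}

The passage from such an inequality to polynomial decay is standard; compare \cite{Lig}. Let $h=\nu/\pi-1$, so that $\E_\pi h=0$ and $|h|\le R$. Norms and inner products are those of $L^2(\pi)$. For $F=P^{2t}h$ we have
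\[
\|P^th\|^2=\langle h,F-\bar F\rangle\le R\,\E_\pi|F-\bar F|,\qquad
\cE(F)=\big\langle P^th,(I-P)P^{2t}P^th\big\rangle\le\frac{\|P^th\|^2}{2t},
\]
because $(1-\lambda)\lambda^{2t}\le1/(2t)$ on $[0,1]$. Substituting in (\ref{eq:weak}) yields $\|P^th\|^2\le(nM)^C\Lambda R^2/(2t)$. By reversibility, $\|\nu P^t-\pi\|_{\rm TV}\le\|P^th\|$.
\end{proof}

\subsection{Theorem \ref{thm:random}}

We use the configuration model and switchings; see \cite{Wor} for both. Vertex $i$ receives $d_i$ half-edges, and the half-edges are paired uniformly at random. For bounded degrees and large $n$, the resulting multigraph is simple with probability at least $c(\Delta)>0$, and it is uniform conditionally on being simple \cite{Bol}. It is thus enough to prove Lemma \ref{lem:random} in this model. The definitions (\ref{eq:ES}) apply to multigraphs, and loops and double edges count as cycles.

\begin{proof}[Proof of Lemma \ref{lem:random}]
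Draw the pairing, then draw $\omega$ from $\phi_k$, and condition on the pairs that are not in $\omega$. Now $\omega$ is a perfect matching of the remaining half-edges. Its probability is proportional to $2^{\kappa(\omega)}/Z_k$, where $Z_k$ depends on $\omega$ through the multigraph.

Replace two pairs of $\omega$ by two other pairs on the same four half-edges. This changes $\kappa(\omega)$ by at most $2$, and changes $a(\sigma)$ by at most $2$ for every $\sigma$. The probability of $\omega$ therefore changes by a factor at most $\rho=4e^{4\bar\beta}$.

Suppose that some pairs have been revealed, and that $2j$ half-edges are still \emph{free}, meaning unrevealed. Let $h,h',h''$ be distinct free half-edges. Exchanging $h'$ and $h''$ is a replacement of the above kind, and maps the matchings that contain $hh'$ bijectively onto those that contain $hh''$. Hence
\begin{equation}\label{eq:switch}
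\mathbb P\{h\text{ is paired with }h'\mid\text{revealed pairs}\}\le\frac{\rho}{2j-1}.
\end{equation}

Reveal $\omega$ as follows. At each step choose a component of the revealed multigraph with the smallest positive number of free half-edges, and reveal the partner of one of these half-edges. Ties are broken by a fixed rule. Call the step \emph{closing} if the component has exactly two free half-edges and they are paired with each other. We claim that $\Nc(\omega)$ is at most the number of closing steps.

Let $t_0$ be the first time at which no component has exactly one free half-edge. Every earlier step joins two different components, so all clusters completed by time $t_0$ are trees. From $t_0$ on, at most one component has exactly one free half-edge. Indeed, such a component is chosen at the next step, and after that step only the component containing the new edge can have this property. So after $t_0$ no cluster is completed by joining two components with one free half-edge each. It can only be completed by a closing step, which proves the claim.

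By (\ref{eq:switch}) and successive conditioning,
\[
\E\big[4^{\Nc}\big]\le\prod_{j=1}^m\Big(1+\frac{3\rho}{2j-1}\Big)\le(em)^{3\rho}.
\]
Since $m\le\Delta n/2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Lemma \ref{lem:random} gives $\E_G\Lambda\le(M+1)n^C$. By Markov's inequality, $\Lambda\le(M+1)n^{C+1}$ with probability at least $1-1/n$. Apply Theorem \ref{thm:cycles} with $R=M+1$.
\end{proof}

\subsection{Theorem \ref{thm:upper}}

\begin{proof}
Put $s=\sqrt{\beta m}$ and $T=s/(2\beta)$. We use the path of Section \ref{sec:cycles}, but now a cluster with vertex set $U$ is mobile if $\vol(U)\le T$. Its vertices are ordered by their labels. For every $\omega$ we have $N(\omega)\le2m/T=4s$.

Fix $k\ge1$, $\eta$ and $y$. If the cluster of $y$ is mobile and has vertex set $U$, then $S(\omega,y)$ equals $S_U=\{w\in U:w\le y\}$. Flipping this set affects at most $T$ edges, so
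\[
\mu_k(\eta^{S_U})\le e^{2\beta T}\mu_k(\eta)=e^s\mu_k(\eta).
\]
Let $\gamma(U)$ be the probability that independent bond percolation with parameter $p_k$ connects the induced graph $G[U]$. Under $Q_k$, given any spins, the cluster of $y$ has vertex set $U$ with probability at most $\gamma(U)$. Under independent percolation on all of $G$, the same event has probability at least $\gamma(U)(1-p_k)^{T}\ge\gamma(U)e^{-s}$. Hence the sum of $\gamma(U)$ over $U\ni y$ with $\vol(U)\le T$ is at most $e^s$. We obtain
\[
\sum_{\omega:\ y\text{ in a mobile cluster}}Q_k\big(\eta^{S(\omega,y)},\omega\big)
\le\sum_U\mu_k(\eta^{S_U})\,\gamma(U)\le e^{2s}\mu_k(\eta).
\]
Lemma \ref{lem:path} now gives the pointwise bounds
\[
v_k(\eta)\le4B(n+1)\,2^{4s}e^{2s}\mu_k(\eta)\quad(k\ge1),\qquad v_0(\eta)\le2^{4s}\mu_0(\eta).
\]

The path only flips vertices of degree at most $T$, so we may take $q=e^{-s}/(22n)$. Cauchy--Schwarz along the path and (\ref{eq:two}) yield
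\begin{align*}
\Var_\pi(F)&\le2\,\E\big(F(z_{\rm in})-F(z_{\rm out})\big)^2+2\,\E\big(F(z_{\rm out})-\bar F\big)^2\\
&\le2(mn+M)\sum_{k\ge1}\sum_\eta v_k(\eta)D(k,\eta)^2+2^{4s+2}\,n(M+1)\,\cE(F)\\
&\le(nM)^C\,2^{4s}e^{3s}\,\cE(F).
\end{align*}
Finally, $3+4\log2<6$.
\end{proof}

\subsection{Theorem \ref{thm:lower}}

\begin{proof}
There is $\alpha>0$ such that, for every large even $r$, some cubic graph $H$ on $r$ vertices has at least $\alpha|U|$ edges leaving each set $U$ with $|U|\le r/2$ \cite{HLW}. Fix a vertex $o$ of $H$. Take $r$ copies $H_1,\dots,H_r$, and join $o_i$ to $o_{i+1}$ for $i<r$. This graph has $n=r^2$ vertices and maximum degree $5$. Let $s_i$ be the majority spin of $H_i$, with ties decided by $\sigma_{o_i}$.

\vspace{0.1cm}
\emph{The signs in equilibrium.} Consider the Ising measure at inverse temperature $b$. Its weight factorizes in terms of the products $\sigma_{o_i}\sigma_{o_{i+1}}$ and the configurations $\sigma_{o_i}\sigma|_{H_i}$, so all of these are independent. Each $\sigma|_{H_i}$ has the Ising law of $H$. The variables $Y_j=s_{2j-1}s_{2j}$, for $j\le r/2$, are therefore independent, with mean
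\[
\theta(b)^2\tanh b,\qquad\text{where}\quad\theta(b)=\E[s_1\sigma_{o_1}].
\]
If $\sigma_{o_1}\ne s_1$, then $o_1$ lies in a connected subset $U$ of $H_1$, with $|U|\le r/2$, all of whose boundary edges in $H_1$ have unequal spins. For a given $U$ this has probability at most $e^{-2b\alpha|U|}$. There are at most $(3e)^j$ connected sets of size $j$ containing $o_1$. So $\theta(b)\to1$ as $b\to\infty$, uniformly in $r$.

Set $b_1=4/\alpha$ and $\delta=(1-\tanh b_1)/3$. Choose $\beta_*>b_1$, independent of $r$, such that $\theta(b)^2\tanh b\ge\tanh b_1+2\delta$ for all $b\ge\beta_*$. Let $\cB$ be the event that the average of the $Y_j$ is at least $\tanh b_1+\delta$, and put $\epsilon=\max\{re^{-r},e^{-\delta^2r/4}\}$. Hoeffding's inequality gives, for large $r$,
\begin{equation}\label{eq:B}
\mu_k(\cB)\le\epsilon\quad\text{if }\beta_k\le b_1,\qquad\qquad\mu_M(\cB)\ge\frac12 .
\end{equation}
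A single flip can change $s_i$ only if both spins occur at least $r/2-1\ge r/4$ times in $H_i$. For $b>b_1$ this has probability at most $2^re^{-2b\alpha r/4}\le e^{-r}$. Thus
\begin{equation}\label{eq:frozen}
\mu_k\{\text{a single flip can change some }s_i\}\le\epsilon\quad\text{if }\beta_k>b_1 .
\end{equation}

Define $f_k(\sigma)=\ind\{\beta_k>b_1\}\,\ind_\cB(\sigma)\,s_1(\sigma)$. This function is odd under a global spin flip, so it has mean zero under $\mu_k$. It depends only on the signs $s_i$. Moreover $f_k=f_{k+1}$, except at the one index $k_*$ with $\beta_{k_*}\le b_1<\beta_{k_*+1}$.

\vspace{0.1cm}
\emph{Simulated tempering.} Let $F(k,\sigma)=f_k(\sigma)$. By (\ref{eq:B}), $\Var_\pi(F)=\pi\{F\ne0\}\ge1/(2M+2)$. In stationarity, a spin move changes $F$ with probability at most $\epsilon$, by (\ref{eq:frozen}). A temperature move changes $F$ only if it starts or ends in $\{k_*\}\times\cB$, which has probability at most $2\epsilon$. Hence $\cE(F)\le6\epsilon$ and $\trel\ge1/(12(M+1)\epsilon)$.

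From the hot start, $F=0$ initially and the law of the chain stays below $(M+1)\pi$. So $F\ne0$ at time $t$ with probability at most $3(M+1)\epsilon t$. This is at most $1/(4M+4)$ for $t\le1/(12(M+1)^2\epsilon)$, which gives the second statement.

\vspace{0.1cm}
\emph{Parallel tempering.} Let $F=\sum_kf_k(\sigma_k)$. Its variance is at least $1/2$. In stationarity, a spin update changes $F$ with probability at most $\epsilon$. An exchange changes $F$ only if $\sigma_{k_*}\in\cB$ before or after the step, which has probability at most $2\epsilon$. Every change has size at most $2$, so the relaxation time is at least $1/(12\epsilon)$.

Since $1/(12\epsilon)\ge e^{cr}$ for some $c>0$ and all large $r$, the three statements follow.
\end{proof}

\appendix

\section{Heating by deletions: proof of Lemma \ref{lem:thin}}\label{app:thin}

Stochastic domination alone gives a deletion rule from $\phi_k$ to $\phi_{k-1}$, but no control of the intermediate configurations. We use the electrical flow between the two measures. Its potential inherits monotonicity from the dynamics, as the slowest eigenvector does in \cite{Nacu,MS}.

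Write $\phi=\phi_k$, $x=x_k$ and $p=p_k$. The input is the following theorem of Guo and Jerrum \cite{GJ}. Consider the chain that moves from $\omega$ to each $\omega'$ differing from it in one edge with probability $\frac1{2m}\min\{1,\phi(\omega')/\phi(\omega)\}$. On every graph and for every $p\in(0,1)$, this chain has a multicommodity flow of congestion at most $8m^2n^4$, where the congestion includes the path length. By \cite{Sin}, its spectral gap is therefore at least $1/(8m^2n^4)$.

Let $\cL$ be the generator of the dynamics that resamples each edge from $\phi$ at rate one. The conductance between two configurations differing in one edge is
\[
c(\omega,\omega')=\frac{\phi(\omega)\phi(\omega')}{\phi(\omega)+\phi(\omega')},
\]
which lies between $\frac12\min\{\phi(\omega),\phi(\omega')\}$ and $\min\{\phi(\omega),\phi(\omega')\}$. Comparing Dirichlet forms, $\cL$ has gap $\lambda\ge1/(8mn^4)$. A resampled edge is present with probability $x/(1+x)$ if its endpoints are otherwise connected, and with the smaller probability $x/(2+x)$ if they are not. So the dynamics is monotone, and $e^{t\cL}$ preserves increasing functions.

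Define
\[
g(\omega)=1-\frac{\phi_{k-1}(\omega)}{\phi(\omega)}=1-\frac{Z_k}{Z_{k-1}}\Big(\frac{x_{k-1}}{x}\Big)^{|\omega|},\qquad
u=\int_0^\infty e^{t\cL}g\,dt .
\]
The function $g$ is increasing, has mean zero under $\phi$, and satisfies $|g|\le2$. Hence $u$ is increasing and $-\cL u=g$. With $\phi_{\min}=\min_\omega\phi(\omega)$ we have $|e^{t\cL}g|\le2\min\{1,e^{-\lambda t}\phi_{\min}^{-1/2}\}$, and so
\[
\|u\|_\infty\le\frac{2+\log(1/\phi_{\min})}{\lambda}.
\]
Now $\phi_{\min}\ge2^{-n}p^m(1-p)^m$. By (\ref{eq:ladder}), $p\ge\beta/M\ge1/(mM)$ and $(1-p)^m\ge e^{-M}$. Thus $\log(1/\phi_{\min})\le n+M+m\log(mM)$, and $\|u\|_\infty\le(nM)^C$.

For $e\in\omega$ put
\[
j(\omega,e)=c(\omega,\omega\setminus e)\,\big[u(\omega)-u(\omega\setminus e)\big]\ge0 .
\]
After multiplication by $\phi(\omega)$, the equation $-\cL u=g$ becomes
\begin{equation}\label{eq:balance}
\phi(\omega)+\sum_{e\notin\omega}j(\omega\cup e,e)=\phi_{k-1}(\omega)+\sum_{e\in\omega}j(\omega,e).
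\end{equation}
Call the common value $w(\omega)$, which is positive. The deletion rule stops at $\omega$ with probability $\phi_{k-1}(\omega)/w(\omega)$, and deletes $e$ with probability $j(\omega,e)/w(\omega)$.

Start the rule from $\phi$. Downward induction on $|\omega|$, using the left side of (\ref{eq:balance}), shows that $\omega$ is visited with probability exactly $w(\omega)$. The rule therefore stops at $\omega$ with probability $\phi_{k-1}(\omega)$. Finally $j(\omega\cup e,e)\le2\|u\|_\infty\phi(\omega)$, so $w(\omega)\le B\phi(\omega)$ for any $B\ge1+2m\|u\|_\infty$. \qed

\section{Proof of Lemma \ref{lem:moment}}\label{app:moment}

We first describe the broken edges. Let $A\in\cA_y(\zeta)$. In the rooted tree of $\zeta\cup A$ that contains $y$, write $s_A(\cdot)$ for subtree sizes, and let $\Pi=(z_0,\dots,z_l=y)$ be the path from the root to $y$. By the definition of preorder, $S=S(\zeta\cup A,y)$ consists of $\Pi$ and, for each $i<l$, the whole subtrees of the children of $z_i$ that precede $z_{i+1}$. So $A$ consists of the edges from $y$ to its children, and the edges from each $z_i$ to its children that follow $z_{i+1}$. If $z_i$ has a child of the latter kind, then $s_A(z_i)\ge2s_A(z_{i+1})$. This can happen at most $\log_2n$ times, and hence $|A|\le K$.

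The set $S$ is the cluster of $y$ in $\zeta$, and $z_0$ is its smallest vertex. In particular $S$ and $\Pi$ are the same for all $A\in\cA_y(\zeta)$.

Writing $x=x_k$, we have
\[
\E_{\phi_k}\big[4^{\Nc}W_y^2\big]=\sum_\zeta\ \sum_{A,A'\in\cA_y(\zeta)}4^{\Nc(\zeta)}\phi_k(\zeta)\,x^{|A|+|A'|}.
\]
Map each triple $(\zeta,A,A')$ to $\xi=\zeta\cup A\cup A'$. The added edges only join tree clusters of $\zeta$, so $\Nc(\zeta)\le\Nc(\xi)$. Moreover
\[
\phi_k(\zeta)\,x^{|A|+|A'|}=\phi_k(\xi)\,2^{\kappa(\zeta)-\kappa(\xi)}\,x^{|A\cap A'|}\le\big(4e^{2\beta}\big)^K\phi_k(\xi).
\]
It remains to show that each $\xi$ comes from at most $18^K$ triples.

\vspace{0.1cm}
\emph{Recovering the path.} The cluster of $y$ in $\xi$ is the union of two trees rooted at $z_0$, so $z_0$ is its smallest vertex. This cluster is obtained from the tree of $\zeta\cup A$ by adding the edges of $A'\setminus A$. Each of them either attaches a new tree or raises the dimension of the cycle space by one. That dimension is therefore at most $K$. Two paths from $z_0$ to $y$ differ by an element of the cycle space, so $\xi$ leaves at most $2^K$ possibilities for $\Pi$.

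\vspace{0.1cm}
\emph{Recovering the broken edges.} Fix $\xi$ and $\Pi$. Call an edge $z_iw$ of $\xi$, with $w\notin\Pi$, a \emph{side edge}. All edges of $A\cup A'$ are side edges. Let $n(w)$ be the size of the component of $w$ after the vertices of $\Pi$ are removed from $(V,\xi)$. This removal deletes all of $A\cup A'$. Hence $n(w)=s_A(w)$ if $z_iw\in\zeta\cup A$, and $n(w)=s_{A'}(w)$ if $z_iw\in\zeta\cup A'$.

No side edge at $z_l=y$ belongs to $\zeta$. For $i<l$, the description above shows that a side edge $z_iw$ belongs to $\zeta$ if and only if, in lexicographic order,
\begin{equation}\label{eq:test}
\big(n(w),w\big)<\big(s_A(z_{i+1}),z_{i+1}\big)\quad\text{and}\quad
\big(n(w),w\big)<\big(s_{A'}(z_{i+1}),z_{i+1}\big).
\end{equation}
Indeed, an edge of $\zeta$ satisfies both inequalities, an edge of $A$ violates the first, and an edge of $A'$ violates the second.

The size $s_A(z_{i+1})$ equals $l-i$ plus the sum of $n(w)$ over the side edges of $\zeta\cup A$ at $z_{i+1},\dots,z_l$, and similarly for $A'$. We can therefore decode in the order $z_l,z_{l-1},\dots,z_0$. At each vertex, the information already decoded and (\ref{eq:test}) determine which side edges lie outside $\zeta$. For each of these we need to be told whether it lies in $A\setminus A'$, in $A'\setminus A$ or in $A\cap A'$. There are at most $2K$ such edges in total.

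The triple is thus determined by $\xi$, $\Pi$ and a word of length $2K$ in three letters. This gives at most $2^K3^{2K}=18^K$ triples for each $\xi$, as required. \qed

\end{document}
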